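\documentclass[11pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LT}{\mathfrak{t}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\Nl}{\mathbf{N}^{\lambda}}
\newcommand{\Gl}{G_{\lambda}}
\newcommand{\Wl}{W_{\lambda}}
\newcommand{\ints}{\varrho}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{On the leaves and slices of Coulomb branches}
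\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster has shown that the symplectic leaves of a Braverman--Finkelberg--Nakajima Coulomb branch, and their transverse slices, are determined by the zero-dimensional leaves of smaller Coulomb branches, one for each flat of the weight arrangement.  We give a simpler proof.  The main step is that a Poisson subvariety has at most twice the dimension of its image under the integrable system, which we read off from Hamilton's equations on an exceptional divisor.  This replaces all computations with monopole operators.  It also shows that there are finitely many leaves, without using the theory of symplectic singularities.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$, with maximal torus $T$ and Weyl group $W$, and a finite-dimensional representation $\bfN$.  The Coulomb branch $\M=\M(G,\bfN)$ of Braverman, Finkelberg, and Nakajima \cite{BFN} is an affine Poisson variety, equipped with an integrable system $\ints\colon \M\to\LT/W$.  For a symplectic leaf $L$ of $\M$, let $U_L$ be the closure of $\ints(L)$.  One would like to know:
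\begin{enumerate}
\item Which subvarieties of $\LT/W$ occur as $U_L$?
\item How many leaves lie over each of them, and what are their transverse slices?
\end{enumerate}
The leaves were found for quiver gauge theories of affine type A and finite type ADE in \cite{NT,MW}, and an algorithm for more general quivers was proposed in the physics literature \cite{BSZ}; see \cite{Lam} for a metric approach to abelian theories.  For arbitrary $(G,\bfN)$, Webster \cite{WebA} answered (1) and reduced (2) to the case of zero-dimensional leaves.  That part of his paper has since been revised and issued separately \cite{WebB}.  Our purpose is to simplify the proof.

To state the result, call an intersection of kernels of weights of $\bfN$ a {\bf flat}; we count $\LT$ itself as one.  Square brackets will denote images in $\LT/W$.  For $\lambda\in\LT$, the centralizer $\Gl$ acts on the subspace $\Nl$ killed by $\lambda$.  Write $\Gl^0$ for the largest connected subgroup of $\Gl$ acting trivially there, and put $\Gl^1=\Gl/\Gl^0$.  The Cartan subalgebra $\LT^0_\lambda=\LT\cap\operatorname{Lie}\Gl^0$ of $\Gl^0$ is the smallest flat containing $\lambda$.  A pair is {\bf good} if the vertex of its Coulomb branch exists and is a leaf, where a vertex is a point to which the natural $\Gm$-action contracts the whole variety.

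\begin{itheorem}[Webster; proved in Sections \ref{sec:flats} and \ref{sec:over-a-flat}]\label{ith:main}
For every leaf $L$, the variety $U_L$ is the image of a flat, and $\dim L=2\dim U_L$.  For $\lambda\in \LT$, the leaves with $U_L=[\LT^0_\lambda]$ are in bijection with the orbits of a finite group on the zero-dimensional leaves $p$ of $\M(\Gl^1,\Nl)$, and the leaf attached to $p$ has the germ of $\M(\Gl^1,\Nl)$ at $p$ as its transverse slice.  In particular:
\begin{enumerate}[label=(\roman*)]
\item When $(\Gl^1,\Nl)$ is good, exactly one leaf has dense image in $[\LT^0_\lambda]$, and its transverse slice is the cone $\M(\Gl^1,\Nl)$.
\item When no point of $\M(\Gl^1,\Nl)$ is a leaf, no leaf has dense image in $[\LT^0_\lambda]$.
\end{enumerate}
\end{itheorem}

The simplest earlier proof known to us is that of \cite{WebB}.  It traps the dimension of a leaf between a lower bound, which comes from an \'etale chart, and an upper bound.  We keep this plan, as well as Webster's chart and his finite group.  The hard part is the upper bound.  To obtain it, he filters $\C[\M]$ by dominant coweights and computes brackets of dressed monopole operators from the quantized algebra \cite[Lem.~2.6]{WebB}.  He then attaches a stable ideal to each ray of coweights and shows that its zero set is translation invariant \cite[Lem.~2.7]{WebB}.  Finally, he deduces that certain monopole operators become nilpotent, and estimates the dimension of what remains using a second filtration \cite[Lem.~3.2]{WebB}.  The argument also takes as input the finiteness of the set of leaves, which rests on theorems of Bellamy \cite{Bel} and Kaledin \cite{Kal}.

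We replace all of these steps by a direct proof that
\begin{equation}\label{eq:bound}
\dim V\leq 2\dim\overline{\ints(V)}
\end{equation}
for every irreducible Poisson subvariety $V\subset\M$.  This has two advantages:
\begin{enumerate}[label=(\alph*)]
\item The proof uses only that $\M$ is birational to $(\LT\times T^\vee)/W$ as a Poisson variety over $\LT/W$.  We blow up $V$ and restrict Hamilton's equations to an exceptional divisor.  No generators or filtrations of $\C[\M]$ are needed, and $\bfN$ plays no role.
\item We need not know beforehand that $V$ is the closure of a leaf.  The finiteness of the set of leaves thus becomes a consequence of the argument, and neither \cite{Bel} nor \cite{Kal} is used.
\end{enumerate}
The tools behind \eqref{eq:bound} are classical.  For lifting vector fields to normalizations and blowups, see Seidenberg \cite{Sei} and, in the Poisson setting, Polishchuk \cite{Pol}.  Studying a Poisson subvariety through differential forms on an exceptional set above it is also the method of \cite{Kal}; here an explicit formula does the work that Hodge theory does there.

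Section \ref{sec:local} lists the foundational facts we take from \cite{BFN} and builds the chart.  Section \ref{sec:leaves} proves \eqref{eq:bound} and deduces Theorem \ref{ith:main}.  No result of \cite{WebA,WebB} is assumed.

\section{Local structure of Coulomb branches}\label{sec:local}

\subsection{Setup and notation}

\subsubsection{Poisson varieties}
We work over $\C$.  On an affine Poisson variety, write $\xi_f=\{f,-\}$, and let $\rk x$ be the rank of the bracket on the cotangent space at $x$.  The {\bf leaves} are the orbits of the local holomorphic flows of the fields $\xi_f$.  The leaf through $x$ is a connected immersed manifold of dimension $\rk x$; we do not assume that it is algebraic.  A {\bf Poisson subvariety} is a closed subvariety whose ideal is stable under all $\xi_f$, or equivalently one which is a union of leaves.  The loci $\{\rk\leq k\}$ are Poisson subvarieties, and so are the irreducible components and the singular locus of any Poisson subvariety.  For these standard facts, see \cite[\S\S1--2]{Pol} and \cite[\S3]{BG}.

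Suppose that the analytic Poisson germ at a point of a leaf $L$ is the product of a symplectic germ and a germ $(S,p)$ with $\rk p=0$.  Hamiltonian flows carry this decomposition to every point of $L$, and we call $(S,p)$ the {\bf transverse slice} to $L$.  If $S$ is a cone with vertex $p$, we say simply that the slice is $S$.

\subsubsection{Coulomb branches}
Let $R=\C[\LT]$, and let $K$ be the function field of $\LT\times T^\vee$.  A basis of the cocharacter lattice of $T$ gives linear coordinates $t_1,\dots,t_r$ on $\LT$ and multiplicative coordinates $z_1,\dots,z_r$ on $T^\vee$.  The standard bracket on $K$ is
\[\{t_i,t_j\}=\{z_i,z_j\}=0,\qquad \{z_i,t_j\}=\delta_{ij}z_i.\]
For $f\in K$, Hamilton's equations take the form
\begin{equation}\label{eq:hamilton}
df=\sum_{i}\xi_f(t_i)\,\frac{dz_i}{z_i}-\sum_i\frac{\xi_f(z_i)}{z_i}\,dt_i.
\end{equation}
Indeed, both sides are derivations in $f$, and they agree on the coordinates.

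We use the following properties of Coulomb branches.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:birational} {\it Abelianization} \cite[Cor.~5.21, Rem.~5.23, Prop.~6.8]{BFN}.  The ring $\C[\M]$ is a finitely generated Poisson subalgebra of $K$, canonically attached to $(G,T,\bfN)$.  It has fraction field $K^W$, and it contains $R^W$; this inclusion defines $\ints$.

\item\label{C:localization} {\it Localization} \cite[(5.24) and proof of Prop.~6.12]{BFN}, \cite[\S2.3.2]{Wee}.  Let $\Wl$ be the stabilizer of $\lambda\in\LT$, and $\mathcal{O}_\lambda$ the local ring of $\LT/\Wl$ at the image of $\lambda$.  Then multiplication in $K$ identifies
\[\C[\M]\otimes_{R^W}\mathcal{O}_\lambda\quad\text{and}\quad\C[\M(\Gl,\Nl)]\otimes_{R^{\Wl}}\mathcal{O}_\lambda\]
with the same subring of $K$.  (The space of triples for $(\Gl,\Nl)$ is the $\lambda$-fixed locus in that for $(G,\bfN)$.  The statement is the localization theorem in $T$-equivariant homology, followed by taking $\Wl$-invariants.)

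\item\label{C:covers} {\it Products and finite covers} \cite[\S3(vii)(a),(c)]{BFN}.  The Coulomb branch of a product of pairs is the product of their Coulomb branches.  If a finite central subgroup $Z\subset G$ acts trivially on $\bfN$, then $\M(G,\bfN)=\M(G/Z,\bfN)/Z^\vee$.  In terms of \ref{C:birational}, the group $Z^\vee=\ker((T/Z)^\vee\to T^\vee)$ acts by translation on $(T/Z)^\vee$.

\item\label{C:pure} {\it Trivial matter} \cite{BFM}, \cite[\S3(x)(a), Prop.~6.15]{BFN}.  The variety $\M(G,0)$ is smooth and symplectic.  It is the group scheme of centralizers in $G^\vee$ over a Kostant slice, so the center of $G^\vee$ acts freely on it by translation.
\end{enumerate}

The natural $\Gm$-action on $\M$ comes from a grading for which the bracket has degree $-2$.  Goodness is often defined by asking that all functions of degree $\leq 1$ be constant.  This implies goodness in our sense, since the functions of degree $\geq 2$ then span a maximal ideal closed under the bracket.  Thus Theorem \ref{ith:main} covers both conventions.

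\subsection{An \'etale chart}\label{sec:chart}

Fix $\lambda\in\LT$.  Following \cite[\S2.3]{WebB}, we split off $\Gl^0$ up to isogeny.  Choose a faithful representation of $G$.  Its trace form is rational and positive definite on cocharacters, so the orthogonal complement of $\operatorname{Lie}\Gl^0$ in $\operatorname{Lie}\Gl$ is a complementary ideal, and is the Lie algebra of a closed connected normal subgroup $H\subset \Gl$.  The group $Z=H\cap\Gl^0$ is finite and central in $\Gl$, and $\Gl/Z=\Gl^1\times(\Gl^0/Z)$.  Put
\[\M^1=\M(\Gl^1,\Nl),\qquad P=\M(\Gl^0/Z,0).\]
By \ref{C:covers}, we have $\M(\Gl,\Nl)=(\M^1\times P)/Z^\vee$, with $Z^\vee$ acting on each factor separately.  By \ref{C:pure}, the factor $P$ is symplectic of dimension $2\dim\LT^0_\lambda$, and $Z^\vee$ acts freely on it.

\begin{Lemma}\label{lem:chart}
The image of $\lambda$ in $\LT/\Wl$ has an affine open neighborhood $\B$, with preimage $X\subset\M^1\times P$, such that $X/Z^\vee\cong\M\times_{\LT/W}\B$ and the resulting map $\phi\colon X\to\M$ is \'etale and Poisson.  The image of $\phi$ is the preimage under $\ints$ of an open neighborhood of $[\lambda]$, and
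\begin{equation}\label{eq:rank}
\rk\phi(p,s)=\rk p+2\dim\LT^0_\lambda\qquad\text{for all }(p,s)\in X.
\end{equation}
\end{Lemma}

\begin{proof}
The schemes $\M(\Gl,\Nl)$ and $\M\times_{\LT/W}\LT/\Wl$ are of finite type over $\LT/\Wl$, so the isomorphism \ref{C:localization} extends over a neighborhood $\B$ of $\lambda$.  The map $\LT/\Wl\to\LT/W$ is \'etale at $\lambda$, and we shrink $\B$ so that it is \'etale on $\B$.  Then $\phi$ is a free quotient followed by a base change of $\B\to\LT/W$.  It is therefore \'etale, with the stated image.  It is Poisson because it is induced by the inclusion of $K$ in the function field of $\LT\times(T/Z)^\vee$.  An \'etale Poisson map preserves ranks, which gives \eqref{eq:rank}.
\end{proof}

\section{Leaves and their slices}\label{sec:leaves}

Formula \eqref{eq:rank} bounds the dimension of a leaf from below.  We now prove the matching upper bound, and then compare the two.

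\subsection{A dimension bound}

We first replace a subvariety by a divisor, in a way that respects the vector fields tangent to it.

\begin{Lemma}\label{lem:lift}
Let $A\subset K$ be a finitely generated subalgebra over whose fraction field $K$ is finite, and let $V\subset\Spec A$ be the zero set of a non-zero prime ideal $I$.  There are a normal variety $Y\to\Spec A$ with function field $K$ and a prime divisor $D\subset Y$ mapping dominantly to $V$, with the following property.  Near a general point of $D$, all derivations of $K$ that preserve $A$ and $I$ are holomorphic vector fields tangent to $D$.
\end{Lemma}

\begin{proof}
Let $Y$ be the normalization in $K$ of the blowup of $I$.  The preimage of $V$ in $Y$ has pure codimension $1$ and surjects onto $V$, so one of its components $D$ dominates $V$.  Choose a chart $\Spec A'$ of the blowup whose preimage meets $D$, where $A'=A[I/a]$ and $0\neq a\in I$, and replace $Y$ by this preimage.  Thus $Y$ is finite over $\Spec A'$, and $a$ vanishes along $D$ to some order $e\geq1$.

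By finiteness, there are $y_1,\dots,y_m\in A'$ that restrict to a transcendence basis of $\C(D)$.  Near a general point of $D$, both $Y$ and $D$ are smooth, these functions restrict to coordinates on $D$, and $a=y_0^e$ for a local holomorphic equation $y_0$ of $D$.  Hence $y_0,y_1,\dots,y_m$ are local coordinates on $Y$.

Now let $\xi$ preserve $A$ and $I$.  Then $\xi(a)/a\in A'$, and the formula
\[\xi\Big(\frac ba\Big)=\frac{\xi(b)}{a}-\frac ba\cdot\frac{\xi(a)}{a}\qquad(b\in I)\]
shows that $\xi(A')\subset A'$.  So $\xi(y_1),\dots,\xi(y_m)$ and $\xi(y_0)/y_0=\xi(a)/(ea)$ are all holomorphic, as required.
\end{proof}

\begin{Proposition}\label{prop:bound}
Every irreducible Poisson subvariety $V\subset\M$ satisfies $\dim V\leq2\dim\overline{\ints(V)}$.
\end{Proposition}

\begin{proof}
Put $k=\dim\overline{\ints(V)}$.  The case $V=\M$ is clear from \ref{C:birational}.  Otherwise, apply Lemma \ref{lem:lift} with $A=\C[\M]$.  The functions $t_i$ are integral over $R^W$, and so are regular on $Y$.  They define a map $\tau\colon D\to\LT$ lifting $D\to V\to\LT/W$, whose image therefore has dimension $k$.

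Choose a general point $y\in D$.  At $y$, the differentials of $\tau$ and of $D\to V$ have ranks $k$ and $\dim V$.  Near $y$, we can write $z_i=y_0^{n_i}u_i$, where $y_0$ is a local equation for $D$, the $n_i$ are integers, and the $u_i$ are holomorphic units.

Let $f\in\C[\M]$.  Since $V$ is Poisson, Lemma \ref{lem:lift} shows that $\xi_f$ is holomorphic near $y$ and tangent to $D$.  Consequently, the coefficients
\[\xi_f(t_i)\qquad\text{and}\qquad\frac{\xi_f(z_i)}{z_i}=n_i\frac{\xi_f(y_0)}{y_0}+\frac{\xi_f(u_i)}{u_i}\]
in \eqref{eq:hamilton} are holomorphic.  Restrict \eqref{eq:hamilton} to the hypersurface $y_0=\epsilon$, on which $dz_i/z_i=du_i/u_i$, and let $\epsilon\to0$.  We obtain
\[df=\sum_i\xi_f(t_i)\,\frac{du_i}{u_i}-\sum_i\frac{\xi_f(z_i)}{z_i}\,dt_i\qquad\text{in }T_y^*D.\]
As $f$ varies, each of the two sums stays in a fixed subspace of dimension at most $k$.  For the first, this is because its vector of coefficients is $d\tau_y(\xi_f(y))$, which lies in the image of $d\tau_y$.  For the second, it is because the $dt_i$ span a $k$-dimensional subspace of $T^*_yD$.  But the covectors $df$ span a subspace of dimension $\dim V$.  Hence $\dim V\leq2k$.
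\end{proof}

\subsection{From leaves to flats}\label{sec:flats}

\begin{Proposition}\label{prop:flat}
For every irreducible Poisson subvariety $V\subset\M$, there are a flat $U$ and a point $v\in V$ such that $\overline{\ints(V)}=[U]$ and $\dim V=\rk v=2\dim U$.
\end{Proposition}

\begin{proof}
Let $U$ be a minimal flat with $\ints(V)\subset[U]$.  There are finitely many flats and $V$ is irreducible, so some $v\in V$ lies over no $[U']$ with $U'\subsetneq U$ a flat.  Then $\ints(v)=[\lambda]$ for some $\lambda$ with $\LT^0_\lambda=U$.  We have
\[2\dim U\leq\rk v\leq\dim V\leq2\dim\overline{\ints(V)}\leq2\dim U.\]
Here the first inequality is Lemma \ref{lem:chart}, the second holds because $V$ contains the leaf through $v$, and the third is Proposition \ref{prop:bound}.  So all are equalities, and $\overline{\ints(V)}=[U]$ because $[U]$ is irreducible.
\end{proof}

\begin{Corollary}\label{cor:finite}
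The variety $\M$ has finitely many leaves, each of them smooth, irreducible, and Zariski locally closed.  For each leaf $L$, there is a flat $U$ with $U_L=[U]$ and $\dim L=2\dim U$.
\end{Corollary}

\begin{proof}
Let $k=\dim L$, and let $V$ be an irreducible component of $\{\rk\leq k\}$ containing $L$.  By Proposition \ref{prop:flat}, we have $\dim V=k$.  The points of rank $k$ form a Zariski open subset $V^\circ\subset V$.  It misses the singular locus of $V$, which is a Poisson subvariety of dimension less than $k$.  Thus $V^\circ$ is a connected $k$-dimensional manifold partitioned into $k$-dimensional leaves, and so $V^\circ=L$.  There are finitely many choices of $k$ and $V$, and the last claim is Proposition \ref{prop:flat} for $V=\overline{L}$.
\end{proof}

\subsection{The leaves over a given flat}\label{sec:over-a-flat}

Fix a flat $U$.  Call a point of $U$ {\bf generic} if every root or weight that vanishes at it vanishes on all of $U$.  We take $\lambda$ generic in $U$, so that $\LT_\lambda^0=U$ and $\Gl=C_G(U)$, and use the notation of Section \ref{sec:chart}.

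\begin{Remark}
This choice of $\lambda$ loses no generality in Theorem \ref{ith:main}.  For any $\lambda$ with $\LT^0_\lambda=U$, we have $H\subset C_G(U)\subset\Gl$, so $C_G(U)$ surjects onto $\Gl^1$.  The kernel is the centralizer of $U$ in $\Gl^0$, namely the torus with Lie algebra $U$.  Thus the pair $(\Gl^1,\Nl)$ depends only on $U$.
\end{Remark}

\subsubsection{Existence and slices}
Since its Cartan subalgebra $U$ is central, $\Gl^0$ is a torus.  Hence
\[P=U\times(\Gl^0/Z)^\vee,\qquad \LT/\Wl=(U^\perp/\Wl)\times U,\]
and the two factors of $\LT/\Wl$ are the bases of the integrable systems of $\M^1$ and $P$.

Let $\Pi\subset\M^1$ be the set of zero-dimensional leaves.  By Corollary \ref{cor:finite} for $\M^1$, it is finite and lies over the origin of $U^\perp/\Wl$.  For $p\in\Pi$, the set $X_p=X\cap(\{p\}\times P)$ therefore contains the points of $\{p\}\times P$ over $\lambda$.  It is a non-empty Zariski open subset of $\{p\}\times P$, so it is connected and is a leaf of $X$.  Since $\phi$ is a local analytic isomorphism of Poisson varieties, it carries $X_p$ into a single leaf $L_p$ of $\M$.

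\begin{Theorem}\label{thm:leaves}
The leaves $L$ of $\M$ with $U_L=[U]$ are exactly the leaves $L_p$ for $p\in\Pi$.  The transverse slice to $L_p$ is the germ $(\M^1,p)$.
\end{Theorem}

\begin{proof}
By \eqref{eq:rank}, we have $\dim L_p=2\dim U$, so $U_{L_p}$ is irreducible of dimension $\dim U$ by Corollary \ref{cor:finite}.  It contains $[U]$, since $X_p$ dominates $U$, and so it equals $[U]$.  At a point $(p,s)\in X_p$, the map $\phi$ identifies the germ of $\M$ with $(\M^1,p)\times(P,s)$, which gives the slice.

Conversely, suppose that $U_L=[U]$.  Then $\dim L=2\dim U$ by Corollary \ref{cor:finite}.  Since $\ints(L)$ meets every neighborhood of $[\lambda]$, the leaf $L$ contains a point $\phi(p,s)$.  Now \eqref{eq:rank} forces $\rk p=0$.  Thus $p\in\Pi$ and $L=L_p$.
\end{proof}

\begin{Corollary}\label{cor:good}
Statements (i) and (ii) of Theorem \ref{ith:main} hold.
\end{Corollary}

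\begin{proof}
Statement (ii) is the case $\Pi=\emptyset$.  If $(\Gl^1,\Nl)$ is good, then $\Pi$ contains the vertex of $\M^1$.  The $\Gm$-action rescales the bracket, so it preserves the finite set $\Pi$ and hence fixes it pointwise.  The vertex is the only fixed point, so it is the only element of $\Pi$.
\end{proof}

\subsubsection{Orbits and closures}
To finish the proof of Theorem \ref{ith:main}, we must decide when $L_p=L_q$.  Let $\Gamma\subset W$ be the setwise stabilizer of $U$.  Its lifts to $N_G(T)$ preserve $\Gl$, $\Gl^0$, $H$, and $\Nl$.  By \ref{C:birational}, its action on $\LT\times(T/Z)^\vee$ therefore induces Poisson actions on $\M^1$ and $P$, which are trivial on the normal subgroup $\Wl$.  So the finite group
\[\Lambda=Z^\vee\rtimes(\Gamma/\Wl)\]
acts on both factors of $\M^1\times P$, and in particular on $\Pi$.  It fixes $K^W$ pointwise, so $\phi(gx)=\phi(x)$ whenever $g\in\Lambda$ and both $x$ and $gx$ lie in $X$.

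\begin{Proposition}\label{prop:orbits}
For $p,q\in\Pi$, we have $L_p=L_q$ if and only if $q\in\Lambda p$.
\end{Proposition}

\begin{proof}
If $q=gp$, then $gX_p$ and $X_q$ are dense open subsets of $\{q\}\times P$.  They meet, so $L_p=L_q$.

Suppose that $L_p=L_q$.  The parts of $X_p$ and $X_q$ lying over generic points of $U$ have dense open images in this irreducible leaf.  So $\phi(x)=\phi(x')$ for some $x\in X_p$ and $x'\in X_q$ lying over generic points $\mu,\mu'\in U$.  Then $\mu'=w\mu$ for some $w\in W$, and $w\in\Gamma$ because $U$ is the smallest flat containing either point.  The point $wx$ lies over $\mu'\in\B$, so it belongs to $X$ and has the same image as $x'$ in $\M\times_{\LT/W}\B=X/Z^\vee$.  Thus $q\in Z^\vee wp$.
\end{proof}

This completes the proof of Theorem \ref{ith:main}.  The closure relations that accompany it in \cite[Lem.~3.5, Th.~3.6]{WebB} follow from the same chart, by the argument given there.  The leaves of $X$ are the non-empty sets $X\cap(L^1\times P)$, where $L^1$ is a leaf of $\M^1$.  Say that $L^1$ {\bf represents} a leaf $L$ of $\M$ if this set is non-empty and $\phi$ carries it into $L$.

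\begin{Corollary}
We have $L_p\subset\overline{L}$ if and only if $p\in\overline{L^1}$ for some $L^1$ representing $L$.  When $(\Gl^1,\Nl)$ is good, this is equivalent to $[U]\subset U_L$.
\end{Corollary}

\begin{proof}
As $\overline{L}$ is a union of leaves, it contains $L_p$ exactly when $X_p\subset\phi^{-1}(\overline{L})$.  Since $\phi$ is open, $\phi^{-1}(\overline{L})$ is the closure of $\phi^{-1}(L)$.  This is the union of the finitely many sets $X\cap(\overline{L^1}\times P)$ with $L^1$ representing $L$, which proves the first claim.

Clearly $L_p\subset\overline{L}$ implies $[U]\subset U_L$.  If $[U]\subset U_L$, then $L$ meets the image of $\phi$, so some $L^1$ represents it.  The variety $\overline{L^1}$ is a component of a locus $\{\rk\leq k\}$, and so is $\Gm$-stable.  In the good case, it therefore contains the vertex $p$.
\end{proof}

\end{document}
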